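\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{euscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Om}{\Omega}
\newcommand{\K}{\mathscr{K}}
\newcommand{\hop}{\mathscr{H}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\hm}{\mathsf{H}}
\newcommand{\lie}{\mathfrak{L}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ep}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\pr}{\partial}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}
\title{Critical symplectic connections and Hamiltonian torus actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A symplectic connection is critical if it is a critical point of the squared $L^2$-norm of the Cahen--Gutt moment map. D. Fox proved that on a compact surface of genus at least two the moment map of a critical connection vanishes. Here the hypothesis on the genus is removed, and the moment maps of critical connections on compact four-manifolds are completely determined: they are exactly the extremal potentials of the Hamiltonian torus actions. In every dimension, the functions that occur as moment maps of torus invariant connections are characterized by finitely many linear conditions. It follows that every compact symplectic manifold admits a connection with constant moment map, and that critical connections with nonconstant moment map exist in every even dimension greater than two.
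\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and summary of results}

Throughout, $(M,\Om)$ is a compact connected symplectic manifold of dimension $2n$, without boundary, and $\Om_k=\Om^k/k!$. A \emph{symplectic connection} is a smooth torsion-free connection for which $\Om$ is parallel. The difference of two such connections is a symmetric cubic tensor. With indices raised and lowered by $\Om$ as in \cite{Fox}, the function
\begin{equation}\label{K}
\K(\nabla)=\nabla^i\nabla^jR_{ij}+q,\qquad q=-\tfrac12R^{ij}R_{ij}+\tfrac14R^{ijkl}R_{ijkl},
\end{equation}
is the moment map, found by M. Cahen and S. Gutt \cite{CG}, for the action of Hamiltonian diffeomorphisms on symplectic connections. Following D. Fox \cite{Fox}, $\nabla$ is \emph{moment constant} if $\K(\nabla)$ is constant, \emph{moment flat} if $\K(\nabla)=0$, and \emph{critical} if it is a critical point of $\mathscr{E}(\nabla)=\int_M\K(\nabla)^2\,\Om_n$. By \cite[Theorem 1.4]{Fox}, $\nabla$ is critical exactly when the Hamiltonian vector field of $\K(\nabla)$ preserves $\nabla$.

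Theorem 1.7 of \cite{Fox} states that a critical connection on a compact surface of genus at least two is moment flat. The sphere and the torus are left open there, and critical connections with nonconstant moment map are constructed on the plane and on the twice punctured sphere. The first result settles the remaining cases.

\begin{theorem}\label{surface}
On every compact symplectic surface, every critical symplectic connection is moment flat.
\end{theorem}

\subsection{}
In higher dimensions critical connections need not be moment constant, and the difference is accounted for by torus actions. A \emph{Hamiltonian torus} is a torus $T$, possibly trivial, acting effectively on $M$ with a moment map. Let $\p_T\subset C^\infty(M)$ be spanned by the constants and the components of this moment map. The $L^2$-orthogonal projection of $\K(\nabla)$ onto $\p_T$ is the same for all $T$-invariant $\nabla$ (see Section \ref{quadsec}). It is written $\kappa_T$ and called the \emph{extremal potential} of $T$, after the extremal vector field of Futaki and Mabuchi \cite{FM}. The function $\kappa_T$ is constant exactly when the Futaki type invariant introduced by L. La Fuente-Gravy \cite{LF2} vanishes on the Lie algebra of $T$.

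\begin{theorem}\label{classification}
\noindent
\begin{enumerate}
\item In every dimension, each Hamiltonian torus $T$ preserves a critical symplectic connection $\nabla$ with $\K(\nabla)=\kappa_T$.
\item Let $\nabla$ be critical. Suppose that $2n\le4$, or that some component of the maximum or minimum set of $\K(\nabla)$ is a symplectic submanifold (for example, a point). Then the closure $T$ of the Hamiltonian flow of $\K(\nabla)$ is a Hamiltonian torus, and $\K(\nabla)=\kappa_T$.
\end{enumerate}
In particular, when $2n\le4$, the moment maps of the critical symplectic connections are exactly the extremal potentials of the Hamiltonian tori.
\end{theorem}

\begin{corollary}\label{fourcor}
A compact symplectic four-manifold carries a critical connection that is not moment constant if and only if it has a Hamiltonian circle with nonconstant extremal potential. Such a manifold is rational or a blow-up of a ruled surface. In every dimension $2n\ge4$ there are compact symplectic manifolds carrying critical connections that are not moment constant.
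\end{corollary}

Part (1) of Theorem \ref{classification} is a special case of the solution of the problem of prescribing the moment map.

\begin{theorem}\label{prescription}
Let $T$ be a Hamiltonian torus. A smooth $T$-invariant function $f$ equals $\K(\nabla)$ for some $T$-invariant symplectic connection $\nabla$ if and only if $f-\kappa_T$ is orthogonal to $\p_T$. If $T$ is trivial and $0<\alpha<1/2$, the solutions are dense, in the $C^\alpha$ topology, in the space of symplectic connections. This density fails for $\alpha>1/2$.
\end{theorem}

\begin{corollary}\label{constcor}
Every compact symplectic manifold admits a moment constant symplectic connection. A critical connection that is not moment constant is a saddle point of $\mathscr{E}$.
\end{corollary}

The last assertion answers negatively the question, raised in \cite[Section 1.1]{Fox}, of whether critical connections minimize $\mathscr{E}$ as extremal K\"ahler metrics minimize the Calabi functional.

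\subsection{}
Work on $\K$ subsequent to \cite{Fox} has mostly concerned necessary conditions. La Fuente-Gravy \cite{LF1} showed that $\nabla$ is moment constant if its Fedosov star product is closed. Obstructions for K\"ahler or invariant connections are obtained in \cite{LF2,FO,FL}, and the necessity of the condition in Theorem \ref{prescription} is the argument of \cite[Section 2]{FO}. The Hessian of $\mathscr{E}$ and the stabilizers of its critical points are studied in \cite{FO,DR}. None of these works contains a general existence theorem or the remaining cases of Theorem \ref{surface}.

Sections \ref{periodicsec} and \ref{foursec} prove Theorem \ref{surface} and part (2) of Theorem \ref{classification}. The main point is that periodic orbits of a Hamiltonian flow preserving a connection cannot be created as the period increases. The proof uses A. Weinstein's perturbation theory for clean Lagrangian intersections \cite{We}. Sections \ref{oscsec} and \ref{prescsec} prove Theorem \ref{prescription}. Rapid oscillations are used, in the manner of J. Nash \cite{Na}, to produce approximate solutions, and these are corrected by elliptic theory. Whether the additional hypothesis in part (2) of Theorem \ref{classification} can be dropped when $2n\ge6$ is not decided here.

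\section{The moment map as a quadratic map}\label{quadsec}

The Hamiltonian vector field $\hm_u$ is defined by $\iota(\hm_u)\Om=-du$. For symmetric tensors of rank $k$, put $(\alpha,\beta)=\alpha_{i_1\dots i_k}\beta^{i_1\dots i_k}$ and $\lb\alpha,\beta\ra=\int_M(\alpha,\beta)\Om_n$. These pairings are symmetric for even $k$ and skew for odd $k$. Juxtaposition of one-forms denotes the symmetric product. The Lie derivative of $\nabla$ along $\hm_u$ is the cubic tensor
\begin{equation}\label{H}
\hop(u)_{ijk}=-\nabla_{(i}\nabla_j\nabla_{k)}u+\hm_u^pR_{p(ijk)}.
\end{equation}
For cubic tensors $\Pi,\Pi'$ define functions $\hop^*\Pi$ and $\B(\Pi,\Pi')$ by
\[
\lb\hop^*\Pi,u\ra=\lb\hop(u),\Pi\ra,\qquad \lb\B(\Pi,\Pi'),u\ra=\lb\lie_{\hm_u}\Pi,\Pi'\ra .
\]
The form $\B$ is symmetric and independent of $\nabla$. The theorem of Cahen and Gutt says that $\hop^*$ is the derivative of $\K$ at $\nabla$. Replacing $\nabla$ by $\nabla+t\Pi$ adds $t\lie_{\hm_u}\Pi$ to $\hop(u)$, so integration in $t$ gives
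\begin{equation}\label{quad}
\K(\nabla+\Pi)=\K(\nabla)+\hop^*\Pi+\tfrac12\B(\Pi,\Pi).
\end{equation}
If $\nabla$ and $\Pi$ are $T$-invariant, the last two terms are orthogonal to $\p_T$. Thus $\kappa_T$ is well defined.

Suppose $X=\hm_h$ preserves $\nabla$. Let $A=\nabla X$, and regard the curvature $R$ as a two-form with values in endomorphisms. Then $\nabla A=-\iota(X)R$. Hence the forms $P_0=\frac12\tr A^2$, $P_2=\tr(RA)$, and $P_4=\frac12\tr(R\wedge R)$ satisfy
\begin{equation}\label{closed}
dP_0=-\iota(X)P_2,\qquad dP_2=-\iota(X)P_4 .
\end{equation}
The curvature identities in \cite[Section 1.1]{Fox} give
\begin{equation}\label{traces}
P_4\wedge\Om_{n-2}=q\,\Om_n,\qquad P_2\wedge\Om_{n-1}=b\,\Om_n,\qquad b=R^{ij}\nabla_i\nabla_jh=-R^{ij}A_{ij}.
\end{equation}

\begin{lemma}\label{example}
The toric four-manifold whose moment polygon has vertices $(0,0)$, $(\ell,0)$, $(\ell-1,1)$, $(0,1)$, where $\ell>1$, has nonconstant extremal potential.
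\end{lemma}
\begin{proof}
By \eqref{K} and \eqref{traces}, $\lb\K(\nabla),h\ra=\int_M(P_4+P_2+P_0)\wedge(\Om+h)$ for invariant $\nabla$ and $h\in\p_T$. The integrand is closed for $d+\iota(X)$. When the zeros $v$ of $X$ are isolated, with weights $(w_1,w_2)$, the localization formula \cite{AB} gives
\[
\lb\K(\nabla),h\ra=-4\pi^2\sum_v\frac{w_1^2+w_2^2}{w_1w_2}\,h(v).
\]
Take $h=\mu_1+2\mu_2$, where $\mu$ is the toric moment map. The weights are $(1,2)$, $(-1,1)$, $(-1,-1)$, $(1,-2)$, and the values of $h$ are $0$, $\ell$, $\ell+1$, $2$. So $\lb\kappa_T,h\ra=12\pi^2$. Replacing $h$ by $h+1$ shows that $\lb\kappa_T,1\ra=0$.
\end{proof}

\section{Periodic orbits of affine Hamiltonian flows}\label{periodicsec}

In this section $X=\hm_h$ is any Hamiltonian vector field preserving $\nabla$, and $\phi_t$ is its flow. An affine transformation is linear in normal coordinates centered at a fixed point. Consequently each component $C$ of $\Fix(\phi_\tau)$ is a compact totally geodesic submanifold. Along $C$ the endomorphism $L=d\phi_\tau$ is parallel, and
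\[
TC=\ker(L-1),\qquad TC^\perp=\im(L-1),
\]
where $\perp$ denotes the symplectic complement. Likewise $\phi_t=e^{tA}$ near a zero of $X$, for $t$ in any given bounded interval. The zero set has finitely many components, and each is a submanifold with tangent bundle $\ker A$, along which $A$ is parallel. The Hessian of $h$ at a zero is $-\Om(A\,\cdot,\cdot)$, so $h$ is a Morse--Bott function.

\begin{lemma}\label{compact}
If the maps $d\phi_t$, $t\in\mathbb R$, are bounded on one tangent space, then the closure of the flow is a Hamiltonian torus $T$ preserving $\nabla$, and $h\in\p_T$.
\end{lemma}
\begin{proof}
The orbit of a frame embeds the affine automorphism group as a closed submanifold of the frame bundle \cite[Theorems I.3.2 and II.1.3]{Ko}. By hypothesis, the orbit of a symplectic frame under the flow is relatively compact. So the closure $T$ is a torus preserving $\nabla$ and $\Om$, and it fixes the critical points of $h$. At these points $A$ is semisimple with imaginary eigenvalues, so the indices of $h$ are even. Hence every loop in $M$ is homotopic to a loop in a critical manifold of index zero. If $Y$ is a generator of $T$, the closed form $\iota(Y)\Om$ vanishes on these manifolds, so it is exact.
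\end{proof}

\begin{lemma}\label{extremum}
At a local extremum $p$ of $h$, write $T_pM=V_0\oplus V_1$, where $V_0$ is the generalized kernel of $A$ and $V_1=V_0^\perp$. Then $e^{tA}$ is bounded on $V_1$, and $A^2=0$ on $V_0$. If $\ker A$ is symplectic, then $e^{tA}$ is bounded.
\end{lemma}
\begin{proof}
The Hessian is semidefinite, has kernel $\ker A$, and is preserved by $e^{tA}$. So it is definite on $V_1$ and on $V_0/\ker A$. On the latter space $A$ is skew and nilpotent, hence zero. Finally, $A(V_0)\subset\ker A\cap\im A=\ker A\cap(\ker A)^\perp$.
\end{proof}

\begin{lemma}\label{isochrony}
Suppose $2n\le4$. For every $\tau>0$ and every component $C$ of $\Fix(\phi_\tau)$, each critical point of $h|_C$ is a zero of $X$.
\end{lemma}
\begin{proof}
Call $(x,\tau)$ \emph{twisted} if $\phi_\tau(x)=x$ and $0\ne X(x)\in\im(L-1)$. Since $\im(L-1)=TC^\perp$, the claim is that there are no twisted pairs. Call $t>0$ \emph{resonant} if $t\la\in2\pi i\mathbb Z$ for a nonzero eigenvalue $\la$ of $A$ at some zero of $X$. Only finitely many $\la$ occur, so each bounded interval contains finitely many resonant times. For nonresonant $t>0$, $\ker(e^{tA}-1)=\ker A$ at every zero.

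\emph{Step 1: if there are twisted pairs, there is one with least time $\tau$, and $\tau>0$.}
Let $(x_k,\tau_k)$ be twisted pairs converging to $(x,\tau)$, with $\tau_k>\tau\ge0$. In normal coordinates at $x$, $Lx_k=\phi_{\tau-\tau_k}(x_k)$. Hence $(L-1)x_k/(\tau-\tau_k)\to X(x)$, and $X(x)\in\im(L-1)$. If $X(x)$ were zero, then, for large $k$, $x_k$ would lie in $\ker(e^{\tau_kA}-1)=\ker A$, and would be a zero of $X$. So $(x,\tau)$ is twisted. In particular $L\neq1$, so $\tau>0$.

Fix a twisted pair $(x,\tau)$ with $\tau$ least, and let $C\ni x$ be the component of $\Fix(\phi_\tau)$. It suffices to find a nonconstant orbit of period $\tau+\ep$ for every small $\ep<0$. Indeed, $\tau+\ep$ is nonresonant. So the zeros of $X$ form an open and closed subset of $\Fix(\phi_{\tau+\ep})$, and the component containing this orbit has no zeros. A maximum of $h$ on that component gives a twisted pair with smaller time.

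\emph{Step 2: $h|_C$ is Morse--Bott.}
The field $X$ is tangent to $C$ and is a Jacobi field along each geodesic. For $u,w\in TC$, the linear form $v\mapsto\Om(R(u,v)u,w)$ is $L$-invariant. It therefore vanishes on $\im(L-1)=TC^\perp$, and depends only on $\Om(v,\cdot)|_{TC}$. Thus $d(h|_C)=-\Om(X,\cdot)|_{TC}$ satisfies a homogeneous linear second order differential equation along each geodesic of $C$. At a critical point of $h|_C$, the exponential of the kernel of the Hessian therefore consists of critical points. By the implicit function theorem, the nearby critical points lie in a submanifold of the same dimension. This proves the assertion. Let $Z$ be the critical manifold of $h|_C$ containing $x$.

\emph{Step 3: reduction to a function on $C$} (compare \cite{We}).
Identify a neighborhood of the diagonal in $(M\times M,\mathrm{pr}_2^*\Om-\mathrm{pr}_1^*\Om)$ with a neighborhood of the zero section in $(T^*M,d\Theta)$, where $\Theta$ is the tautological form. For $z$ near $C$, let $\zeta_\ep(z)$ be the covector corresponding to $(z,\phi_{\tau+\ep}z)$. At $z\in C$, $\ep=0$, its derivative in the direction $(v,\dot\ep)$ is
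\begin{equation}\label{dzeta}
\Om\big((L-1)v+\dot\ep X,\,\cdot\,\big).
\end{equation}
Choose a subbundle $\nu\subset TM$ near $C$ that is complementary to $TC$ along $C$. The map $v\mapsto\Om((L-1)v,\cdot)|_\nu$ is an isomorphism $\nu\to\nu^*$. So there are embeddings $j_\ep:C\to M$, smooth in $\ep$, with $j_0$ the inclusion, such that $G_\ep=\zeta_\ep\circ j_\ep$ annihilates $\nu$. The one-form $G_\ep^*\Theta$ then vanishes at $z$ exactly when $G_\ep(z)=0$, that is, when $j_\ep(z)$ is fixed by $\phi_{\tau+\ep}$. Since the graph of $\phi_{\tau+\ep}$ is Lagrangian, Cartan's formula gives $G_\ep^*\Theta=ds_\ep$, where
\begin{equation}\label{seps}
s_0=0,\qquad \pr_\ep s_\ep=\Theta(\pr_\ep G_\ep)-h\circ j_\ep .
\end{equation}
In particular, $s_\ep/\ep\to-h|_C$ smoothly as $\ep\to0$.

\emph{Step 4: $Z$ contains no zero of $X$.}
In this case, solve the equations for a critical point of $s_\ep/\ep$ in the directions normal to $Z$, using Step 2 and the implicit function theorem. Then maximize over the resulting copy of $Z$. This gives a critical point of $s_\ep$ close to $Z$, and so the required nonconstant orbit.

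\emph{Step 5: $Z$ contains a zero of $X$.}
Since $X(x)\ne0$, the zeros do not form an open subset of $Z$. So there is a zero $p\in Z$ with $T_pZ\ne\ker A$. Write $T_pC=\ker A\oplus E$, where the complexification of $E$ is the sum of the eigenspaces of $A$ for the eigenvalues $\la\ne0$ with $\tau\la\in2\pi i\mathbb Z$. Then $T_pZ=\ker A\oplus\ker(\Om|_E)$, so $E$ is not symplectic. Hence $A$ has a nontrivial Jordan block at a nonzero imaginary eigenvalue. This forces $2n=4$, and $T_pC=E$ is a Lagrangian plane on which $e^{tA}$ acts by rotations.

As $TC$ is parallel, $C$ is Lagrangian. So $h|_C$ is constant, $\im(L-1)=TC$, and $Q((L-1)v,w)=\Om(v,w)$ defines a nondegenerate symmetric form $Q$ on $TC$. At $p$ it is rotation invariant, hence definite, so $Q(X,X)$ does not vanish identically. Put $v=\pr_\ep j_\ep|_{\ep=0}$. The covector \eqref{dzeta}, with $\dot\ep=1$, annihilates both $\nu$ and $TC$. Therefore $(L-1)v=-X$, $G_\ep=O(\ep^2)$, and $dh(v)=-Q(X,X)$. By \eqref{seps},
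\[
s_\ep=-\ep h|_C+\tfrac12\ep^2Q(X,X)+O(\ep^3).
\]
For small $\ep\neq0$, either the maximum or the minimum of $s_\ep$ is attained at a point where $|Q(X,X)|$ is bounded away from zero. This again gives the required orbit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{surface}]
Suppose $\nabla$ is critical and $h=\K(\nabla)$ is not constant. A component of a regular level of $h$ is a periodic orbit, of period $\tau$. By Lemma \ref{isochrony}, the component of $\Fix(\phi_\tau)$ containing it also contains a zero of $X$, so is all of $M$. Thus $X$ generates a Hamiltonian circle $T$. Every effective Hamiltonian circle action on a compact surface is equivalent to the rotation of a round sphere. The Levi-Civita connection of that sphere is moment flat, so $\kappa_T=0$. Since $\nabla$ is $T$-invariant and $\K(\nabla)\in\p_T$, $\K(\nabla)=\kappa_T=0$, a contradiction. So $\K(\nabla)$ is constant. On a surface $q=0$ and $\K(\nabla)$ is a divergence, so the constant is zero.
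\end{proof}

\section{Critical symplectic connections in dimension four}\label{foursec}

This section proves part (2) of Theorem \ref{classification}. Let $\nabla$ be critical, $h=\K(\nabla)$, and $X=\hm_h$. By Lemma \ref{compact}, it suffices to show that $d\phi_t$ is bounded on some tangent space, for then $\K(\nabla)\in\p_T$ equals its own projection $\kappa_T$. If an extremal set has a symplectic component, boundedness follows from Lemma \ref{extremum}. If $2n=2$, it follows from Theorem \ref{surface}.

Suppose therefore that $2n=4$ and that $d\phi_t$ is unbounded on every tangent space. Let $F$ be a component of the set where $h$ takes its maximum value $h_0$. By Lemma \ref{extremum} there are three cases:
\begin{enumerate}
\item[(a)] $V_1=0$ and $F$ is a Lagrangian surface;
\item[(b)] $\dim V_1=2$, $F$ is a circle, and $A(V_0)=TF$;
\item[(c)] $V_1=0$ and $F$ is a hypersurface.
\end{enumerate}
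Let $N$ be the component of $\{h>h_0-\ep\}$ containing $F$. The number $\ep$ is taken small, and is decreased when necessary. Then $N$ is an invariant tubular neighborhood of $F$ containing no other zeros of $X$.

Suppose $N$ contains a nonconstant orbit of period $\tau$, lying in the component $C'$ of $\Fix(\phi_\tau)$. The maximum of $h$ on $C'\cap\overline N$ is attained in $N$. By Lemma \ref{isochrony} it is attained on $F$. So $C'\supsetneq F$, and $\ker(e^{\tau A}-1)\ne\ker A$ along $F$. In cases (a) and (c) this is impossible, so \emph{$N$ contains no nonconstant periodic orbit}. In case (b), let $\tau_0$ be the least period of $e^{tA}|_{V_1}$, and let $C$ be the component of $\Fix(\phi_{\tau_0})$ containing $F$. It is a hypersurface. The period $\tau$ must be a multiple of $\tau_0$, so $C'\supset C$, and both have dimension three. Hence in case (b) \emph{every periodic orbit in $N$ lies in $C$}.

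\subsection{Case (a)}
Identify $N$ symplectically with a neighborhood of the zero section in $T^*F$. On each fiber, $h$ has a nondegenerate maximum at the origin. A level set near $F$ is therefore the unit cotangent bundle of a possibly nonreversible Finsler metric on $F$. Every Finsler metric on a compact manifold has a closed geodesic (the theorem of Lyusternik and Fet; see \cite{Me}). This gives a periodic orbit in $N$, a contradiction.

\subsection{Case (b)}
Choose $\vartheta:N\to\mathbb R/\mathbb Z$ restricting to a diffeomorphism on $F$. Add to it the function $\tau_0^{-1}\int_0^{\tau_0}\!\int_0^t(X\vartheta)\circ\phi_s\,ds\,dt$, which vanishes on $F$. This replaces $X\vartheta$ by its average over the time interval $[0,\tau_0]$. On $C$ that average is a winding number divided by $\tau_0$, and is zero near $F$. So the new function $y=X\vartheta$ vanishes on $C$ near $F$. Along $F$, $dy=d\vartheta\circ A\ne0$. After shrinking $N$, $y$ is a defining function for $C\cap N$, and $\{y>0\}$ is invariant.

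Fix a level $\Sigma$ of $h$ close to $F$. Since $\phi_{\tau_0}$ preserves volume and fixes $C$ pointwise, $y\circ\phi_{\pm\tau_0}=y+O(y^2)$. For $z\in\Sigma$ with $y(z)>0$, the positive numbers $y_k=y(\phi_{k\tau_0}z)$ thus satisfy $y_{k\pm1}\ge y_k-cy_k^2$. If $\sum_{k\ge0}y_k$ converged, this inequality would keep $y_k$ away from zero, which is absurd. So the sum diverges, as does the sum over $k\le0$. Also $y\circ\phi_t\ge c'y$ on $\Sigma\cap\{y>0\}$ for $0\le t\le\tau_0$, with $c'>0$. Hence a lift of $\vartheta$ along the orbit of $z$ is increasing and is unbounded in both directions.

It follows that the first return map of $D=\Sigma\cap\{\vartheta=0,\ y>0\}$ is a diffeomorphism of $D$. The hypersurface $\{\vartheta=0\}$ meets $F$ transversely at one point. There the restriction of $h$ has a nondegenerate maximum, and the restriction of $dy$ is nonzero. So $D$ is an open hemisphere of a small two-sphere. The return map preserves the area form $\Om|_D$, whose total area is finite. By Brouwer's translation theorem (see \cite{Fr}), an orientation preserving homeomorphism of the plane that has a nonwandering point has a fixed point. This gives a periodic orbit in $N\setminus C$, a contradiction.

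\subsection{Case (c)}
Only in this case is the equation $h=\K(\nabla)$ used. Let $N'$ be a component of $N\setminus F$. It is foliated by compact connected regular levels $\Sigma_c$ of $h$. Write $V(c)\,dc$ for the image of $\Om_2|_{N'}$ under $h$. By the Morse--Bott lemma, $V=v(s)/s$, where $s=(h_0-c)^{1/2}$, $v$ is smooth, and $v(0)>0$. So it can be assumed that $V''$ does not vanish. Below, \emph{invariant} means invariant under the flow, and all tensors are smooth on $N'$.

Let $U$ be the union, over all invariant functions $g$, of the open sets $\{dg\wedge dh\ne0\}$. An invariant function $g$ that vanishes on $U$ is a function of $h$. For otherwise $\{dg\wedge dh\ne0\}$ would be a nonempty open set on which $g=0$.

\begin{lemma}\label{tori}
On $U$ the forms $P_0$, $P_2$, $P_4$ vanish, and $\theta(X)=0$ for every invariant one-form $\theta$.
\end{lemma}
\begin{proof}
By Sard's theorem and continuity, it suffices to work near a regular fiber of a map $(h,g)$ with $g$ invariant. The components of such a fiber are tori, and have action-angle coordinates. Since there are no periodic orbits, the direction of the frequency vector is never rational, so is constant. Hence $h=H(I)$, where $I$ is a linear combination of the actions. The field $Y=\hm_I$ has constant components, and
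\[
d\phi_t=1+tH''\,dI\otimes Y .
\]
As $d\phi_t$ is unbounded on every tangent space, $H''$ has no zeros. Along an orbit, the components of $\theta$ and the Christoffel symbols of $\nabla$ are polynomials in $t$, by invariance. They are bounded, so they are constant. For $\theta$ this gives $\theta(Y)=0$. For $\nabla$ it gives $\hop(I)=0$, and then \eqref{H} yields
\[
0=\hop(h)=-dI\,\big(H'''dI^2+3H''\nabla dI\big).
\]
Thus $\nabla dh$ is a multiple of $dh^2$, and $A=a\,dh\otimes X$ for a function $a$. Consequently $A^2=0$ and $X$ spans a parallel line field, so $P_2=a\,dh(R(\cdot,\cdot)X)=0$. Finally, $P_4=0$ by \eqref{closed}.
\end{proof}

In particular, $P_0$, $b$, and $q$ are functions of $h$.

\begin{lemma}\label{tangent}
Every invariant one-form $\theta$ satisfies $\theta(X)=0$ on $N'$. The divergence of an invariant vector field has mean zero on each level of $h$.
\end{lemma}
\begin{proof}
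By Lemma \ref{tori}, $\theta(X)$ is a function of $h$. Suppose it is nonzero on an interval of levels, and put $\alpha=\theta/\theta(X)$ there. Then $\alpha$ is invariant and $\alpha(X)=1$, so $\iota(X)d\alpha=0$ and $d\alpha\wedge d\alpha=0$. Contracting the vanishing five-forms $\alpha\wedge\Om_2$ and $\alpha\wedge d\alpha\wedge\Om$ with $X$ gives
\[
\Om_2=dh\wedge\alpha\wedge\Om,\qquad d\alpha\wedge\Om=dh\wedge\alpha\wedge d\alpha .
\]
So $V(c)=\int_{\Sigma_c}\alpha\wedge\Om$. Two applications of Stokes' theorem give $V'(c)=\int_{\Sigma_c}\alpha\wedge d\alpha$ and $V''=0$, a contradiction. Taking $\theta=\iota(W)\Om$ shows that an invariant vector field $W$ is tangent to the levels. Its divergence therefore integrates to zero between any two levels.
\end{proof}

By Lemma \ref{tangent}, $R_{ij}X^iX^j=0$ and $X_j\nabla_iR^{ij}=0$. Hence the invariant vector fields $\nabla_XX$ and $R^{ij}X_j$ have divergences $2P_0$ and $-b$. These are functions of $h$ with mean zero on each level, so they vanish.

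Now \eqref{closed} and \eqref{traces} give $\iota(X)P_2=0$ and $P_2\wedge\Om=0$. Contracting the latter with $X$ gives $P_2\wedge dh=0$. So $P_2=dh\wedge\gamma$ for a one-form $\gamma$ with $\gamma(X)=0$. The second equation of \eqref{closed} reads $dP_2=q\,dh\wedge\Om$, and shows that $d\gamma=-q\,\Om$ on each level.

Suppose $q\ne0$ on an interval of levels, and put $\beta=-\gamma/q$. On each of these levels $d\beta=\Om$. Also $\beta\wedge\Om=0$ on each of them, because this three-form is annihilated by $X$. The union of these levels retracts onto one of them, so $\Om=d\sigma$ on this union. Then
\[
\int_{\Sigma_c}\sigma\wedge\Om=\int_{\Sigma_c}(\sigma-\beta)\wedge d\beta=0,
\]
since $\sigma-\beta$ is closed on $\Sigma_c$. By Stokes' theorem the region between two of these levels has volume zero, which is false. Hence $q=0$ on $N'$.

By \eqref{K}, $\K(\nabla)$ is now the divergence of an invariant vector field on $N'$, so it has mean zero on every $\Sigma_c$. But $\K(\nabla)=c$ on $\Sigma_c$. This contradiction completes the proof of part (2) of Theorem \ref{classification}. \qed

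\section{Oscillating variations}\label{oscsec}

Fix a Hamiltonian torus $T$ of rank $r$, and assume $(n,r)\ne(1,1)$. In this section and the next, \emph{invariant} means $T$-invariant. Let $\|\cdot\|_s$ be the norm of the H\"older--Zygmund space $\C^s=B^s_{\infty,\infty}$, $s\in\mathbb R$. The following standard facts are used; see \cite[Chapter 2]{BCD} and \cite[Chapter 13]{Ta}. A classical pseudodifferential operator of order $m$ maps $\C^s$ to $\C^{s-m}$. For nonzero $t\le s$ with $s+t>0$, multiplication is bounded from $\C^s\times\C^t$ to $\C^t$. There is a continuous inclusion $L^{2n}\subset\C^{-1}$. If $\psi$ is smooth and compactly supported in a chart, and $x$ is a coordinate, then
\begin{equation}\label{osc}
\|\psi e^{i\la x}\|_s=O(\la^s)\qquad\text{as }\la\to\infty .
\end{equation}

In Darboux coordinates, $\B(\Pi,\Pi')$ is a linear combination, with constant coefficients, of terms of the form $\pr(\Pi\,\pr\Pi')$ and $\pr^2(\Pi\,\Pi')$. By symmetry, the roles of $\Pi$ and $\Pi'$ can be exchanged. So, for $\frac14<\sigma\le\frac34$ and nonintegral $s>\frac12$,
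\begin{equation}\label{bilinear}
\|\B(\Pi,\Pi')\|_{-9/4}\le C\|\Pi\|_\sigma\|\Pi'\|_{3/4},\qquad
\|\B(\Pi,\Pi')\|_{s-2}\le C\|\Pi\|_s\|\Pi'\|_s .
\end{equation}
Define a seminorm on smooth invariant cubic tensors by
\[
[\Pi]=\sup\{\|\B(\Pi,\Pi')\|_{-9/4}:\ \Pi'\text{ invariant},\ \|\Pi'\|_{3/4}\le1\}.
\]

Let $\nabla$ be invariant. Choose an invariant Riemannian metric, and let $J$ be the bundle map for which $(\Pi,J\Pi')$ is the induced inner product of cubic tensors. By \eqref{H}, $\hop^*J\hop$ is a self-adjoint elliptic operator of order six, with kernel $\ker\hop$. Let $\G$ be its Green operator followed by $J\hop$. Then $\G$ has order $-3$, commutes with $T$, and satisfies
\begin{equation}\label{green}
\hop^*\G w=w\qquad\text{for }w\perp\ker\hop .
\end{equation}

\begin{lemma}\label{osclemma}
Let $g$ be smooth, invariant, and orthogonal to $\p_T$. There are smooth invariant cubic tensors $\Pi_k$ such that
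\[
\hop^*\Pi_k=0,\qquad[\Pi_k]\to0,\qquad\|\tfrac12\B(\Pi_k,\Pi_k)-g\|_{-9/4}\to0 .
\]
If $T$ is trivial and $\alpha<1/2$, it can be arranged in addition that $\|\Pi_k\|_\alpha\to0$.
\end{lemma}
\begin{proof}
Call a smooth invariant function $g$ \emph{attainable} if the conclusion holds with $\hop^*\Pi_k=0$ weakened to $\|\hop^*\Pi_k\|_{-9/4}\to0$. It suffices to prove attainability. For $\Pi_k-\G\hop^*\Pi_k$ lies in $\ker\hop^*$, and differs from $\Pi_k$ by a sequence tending to zero in $\C^{3/4}$. By \eqref{bilinear} and $[\Pi_k]\to0$, this change preserves the other properties.

Attainability is preserved by multiplication by positive constants, and by limits in $\C^{-9/4}$. It is also preserved by sums. Given two sequences, use $\Pi_k+\Pi'_{l}$, with $l=l(k)$ so large that the bound $[\Pi'_l]\,\|\Pi_k\|_{3/4}$ for the cross term tends to zero.

The set $M^\circ$ on which $T$ acts freely is open and connected, and has full measure. It is covered by invariant Darboux charts, with $\Om=\sum dx_a\wedge dy_a$, in which $x_1,\dots,x_r$ are components of the moment map of $T$ and $y_1,\dots,y_r$ are angles along the orbits. The remaining coordinates are invariant, and will be called \emph{transverse}. Let $\psi$ be any smooth invariant function with compact support in such a chart. Every such function is a difference of two squares of such functions, since $4\psi=(\chi+\psi)^2-(\chi-\psi)^2$ for an invariant cutoff $\chi$ equal to $1$ on the support of $\psi$.

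\emph{Step 1: transverse derivatives of $\psi$ are attainable.}
Let $(x,y)$ be a conjugate pair of transverse coordinates, and put
\[
\Pi=\la^{-1/2}\psi\,(P\cos\la x+P'\sin\la x),\qquad P=dx\,dy^2,\quad P'=\pm dx^2dy .
\]
Since $(dx^3,P)=(dx^3,P')=0$, the term of $\hop^*\Pi$ in which all three derivatives fall on the phase vanishes. So \eqref{osc} gives $\|\hop^*\Pi\|_{-9/4}=O(\la^{-3/4})$. It also gives $\|\Pi\|_\sigma\to0$ for every $\sigma<1/2$, and hence $[\Pi]\to0$. Since $dx(\hm_u)=-\pr_yu$ and the pairing of cubic tensors is skew,
\[
(\lie_{\hm_u}\Pi,\Pi)=(P,P')\,\psi^2\,\pr_yu+\la^{-1}E_\la(u),
\]
where $E_\la$ is a second order operator with uniformly bounded coefficients. Thus $\B(\Pi,\Pi)\to-(P,P')\pr_y(\psi^2)$ in $\C^{-2}$. Here $(P,P')$ is nonzero and can have either sign. So $\pm\pr_y(\psi^2)$ are attainable, and therefore so is $\pr_y\psi$. Replacing $(x,y)$ by $(y,-x)$ treats $\pr_x\psi$.

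\emph{Step 2: $\pr_{x_a}\pr_{x_b}\psi$ is attainable for $a,b\le r$.}
Let $\xi$ be one of $x_1,\dots,x_r$. Let $P$ be a cubic tensor with constant coefficients satisfying $(d\xi^3,P)=0$, and put $\Pi=\psi P\cos\la\xi$. As before, $\|\hop^*\Pi\|_{-9/4}=O(\la^{-1/4})$. Every invariant function $u$ Poisson commutes with $\xi$, so $\lie_{\hm_u}\Pi=\cos(\la\xi)\lie_{\hm_u}(\psi P)$. An invariant distribution is determined by its pairings with invariant functions. Hence, for invariant $\Pi'$,
\[
\B(\Pi,\Pi')=\B(\psi P,\ \chi\cos(\la\xi)\Pi').
\]
The operator $\B(\psi P,\cdot)$ is a second order differential operator with smooth coefficients, and
\[
\|\chi\cos(\la\xi)\Pi'\|_{-1/4}\le C\la^{-1/4}\|\Pi'\|_{3/4}.
\]
So $[\Pi]\to0$. Taking $\Pi'=\Pi$ and using $2\cos^2\la\xi=1+\cos2\la\xi$ shows that $\B(\psi P,\psi P)$ is attainable.

Since $(P,P)=0$, $\lb\B(\psi P,\psi P),u\ra=\int\psi^2(\lie_{\hm_u}P,P)\Om_n$. The expression $(\lie_{\hm_u}P,P)$ is linear in the second derivatives of $u$, with constant coefficients. Put $P_a=\iota(\pr_{y_a})P$. When $u$ depends only on $x_1,\dots,x_r$,
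\[
\lie_{\hm_u}P=3\sum_{a,b\le r}u_{ab}\,dx_b\,P_a,\qquad(\lie_{\hm_u}P,P)=3\sum_{a,b\le r}u_{ab}(P_a,P_b).
\]
Therefore $\B(\psi P,\psi P)$ differs from $3\sum_{a,b\le r}(P_a,P_b)\pr_{x_a}\pr_{x_b}(\psi^2)$ by transverse derivatives. By Step 1, this last function is attainable. Each of the following choices has $(d\xi^3,P)=0$, and $P_a=0$ for $2\le a\le r$:
\[
\begin{array}{llll}
r\ge1: & P=dx_1dy_1^2, & \xi=x_1, & (P_1,P_1)<0;\\
r\ge2: & P=dy_1^3+dx_1^2dy_1, & \xi=x_2, & (P_1,P_1)>0;\\
r=1<n: & P=dy_1(dx_2^2+dy_2^2), & \xi=x_1, & (P_1,P_1)>0.
\end{array}
\]
So $\pm\pr_{x_1}^2(\psi^2)$, and hence $\pr_{x_1}^2\psi$, are attainable. A change of basis in the Lie algebra of $T$ replaces $\pr_{x_1}$ by any nonzero constant combination of $\pr_{x_1},\dots,\pr_{x_r}$. Polarization completes the step.

\emph{Step 3: density.}
The functions found in Steps 1 and 2, over all charts, span a vector space $\mathcal V$ of attainable functions. Suppose $u\in L^{2n/(2n-1)}$ is invariant and annihilates $\mathcal V$. In each chart the transverse derivatives of $u$ vanish, as do its second derivatives in $x_1,\dots,x_r$. So $u$ agrees locally on $M^\circ$ with an element of $\p_T$. As $M^\circ$ is connected and has full measure, $u\in\p_T$, and $\lb g,u\ra=0$. By the Hahn--Banach theorem and averaging over $T$, $g$ lies in the $L^{2n}$-closure of $\mathcal V$. It is therefore attainable.

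When $T$ is trivial, Step 2 is not needed, and the sequences of Step 1 tend to zero in $\C^\alpha$.
\end{proof}

\section{Prescription of the moment map}\label{prescsec}

For invariant $\nabla$, let $E(\nabla)$ be the space of invariant functions in $\ker\hop$. It is finite-dimensional and contains $\p_T$.

\begin{lemma}\label{generic}
If $(n,r)\ne(1,1)$, the invariant connections with $E(\nabla)=\p_T$ are $C^\infty$-dense among invariant connections.
\end{lemma}
\begin{proof}
In a given nonempty open set of invariant connections, choose $\nabla$ minimizing $\dim E(\nabla)$. Let $\Pi\in\ker\hop^*$ be invariant, and let $t_k\to0$ be nonzero. By elliptic estimates, orthonormal bases of the spaces $E(\nabla+t_k\Pi)$ have a subsequence converging smoothly to an orthonormal set in $E(\nabla)$. By minimality this set is a basis. So each $u\in E(\nabla)$ is a limit of functions $u_k$ satisfying $\hop(u_k)+t_k\lie_{\hm_{u_k}}\Pi=0$. Pairing with $\Pi$ gives $\lb\B(\Pi,\Pi),u_k\ra=0$, and so $\lb\B(\Pi,\Pi),u\ra=0$. By Lemma \ref{osclemma}, $u$ is orthogonal to every invariant $g\perp\p_T$. Hence $u\in\p_T$.
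\end{proof}

\begin{proof}[Proof of Theorem \ref{prescription}]
Necessity is the definition of $\kappa_T$. For sufficiency, assume first that $(n,r)\ne(1,1)$. Choose an invariant $\nabla$ with $E(\nabla)=\p_T$. Apply Lemma \ref{osclemma} to $g=f-\K(\nabla)$, and put $e_k=g-\frac12\B(\Pi_k,\Pi_k)$.

Let $\mathcal Y$ be the Banach space of invariant elements of $\C^{-9/4}$ that annihilate $\p_T$. By averaging over $T$, they annihilate all of $\ker\hop$. By \eqref{quad} and \eqref{green}, for $w\in\mathcal Y$ the equation $\K(\nabla+\Pi_k+\G w)=f$ reads
\begin{equation}\label{fixed}
w=e_k-\B(\Pi_k,\G w)-\tfrac12\B(\G w,\G w).
\end{equation}
The right side belongs to $\mathcal Y$. Indeed, on smooth invariant tensors $\B$ takes invariant values orthogonal to $\p_T$, and this persists on $\C^{3/4}$ by approximation in $\C^{2/3}$ and \eqref{bilinear}. On the ball of radius $2\|e_k\|_{-9/4}$, the right side of \eqref{fixed} has Lipschitz constant at most $C([\Pi_k]+\|e_k\|_{-9/4})$, which tends to zero. So for large $k$ there is a solution $w_k$ in this ball.

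If $w_k\in\C^{s-3}$, with $s\in\frac34+\mathbb Z_{\ge0}$, then $\G w_k\in\C^s$. By \eqref{bilinear} and \eqref{fixed}, $w_k\in\C^{s-2}$. Hence $w_k$ is smooth, and $\nabla+\Pi_k+\G w_k$ is the required connection.

If $T$ is trivial and $\alpha<1/2$, these connections converge to $\nabla$ in $C^\alpha$. With Lemma \ref{generic} this proves density. For $\alpha>1/2$, \eqref{quad} and \eqref{bilinear} show that $\K$ is continuous from the $C^\alpha$ topology to distributions. The solutions then form a closed subset of the smooth connections. It is a proper subset, because $\K$ takes more than one value.

There remains the case $n=r=1$. After rescaling, $M$ is the unit sphere, with $\Om=dx\wedge dy$, where $x\in[-1,1]$ is the height and $y$ is the longitude. Put $m=1-x^2$, so that $dx$ and $m\,dy$ are smooth one-forms on $M$. Add to the flat connection of these coordinates the tensor $\gamma\,dy^3-3\beta\,dx\,dy^2+3\alpha\,dx^2dy$, whose coefficients are functions of $x$. By \cite[Lemma 6.1]{Fox}, the resulting connection has
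\[
\K=(\gamma'+3\alpha\gamma-3\beta^2)'' .
\]
The round connection corresponds to $\alpha=x/m$, $\beta=0$, $\gamma=xm$. Since $\kappa_T=0$, $f$ is a smooth function of $x$ orthogonal to $1$ and $x$. So $f=S''$, where $S/m^2$ is smooth on $[-1,1]$. Choose a constant $c>|S(0)|$, and a function $\beta$ with compact support in $(-1,1)$ such that $3\beta(0)^2=c-S(0)$. Put
\[
\gamma=xm(1+cm^2),\qquad\alpha=\frac{1+S-\gamma'+3\beta^2}{3\gamma}.
\]
The numerator vanishes at $x=0$, so $\alpha$ is smooth on $(-1,1)$. Near $x=\pm1$, $3\gamma(\alpha-x/m)=S-(cxm^3)'-3cx^2m^2$ is a smooth multiple of $m^2$. Thus $\alpha-x/m$ is a smooth multiple of $m$, while $\gamma-xm$ is a smooth multiple of $m^3$. The difference from the round connection is therefore smooth on $M$, and $\K=(1+S)''=f$.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{classification}]
Apply Theorem \ref{prescription} with $f=\kappa_T$. The Hamiltonian vector field of $\kappa_T$ is a generator of $T$, so it preserves the resulting connection.
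\end{proof}

\begin{proof}[Proof of Corollary \ref{fourcor}]
The potential $\kappa_T$ is nonconstant exactly when the functional $u\mapsto\lb\kappa_T,u\ra$ is nonzero on the mean zero elements of $\p_T$. These elements are spanned by Hamiltonians of circle subgroups. So the first claim follows from Theorem \ref{classification}. The second follows from Y. Karshon's theorem \cite{Ka} that a compact four-manifold with a nontrivial Hamiltonian circle action is obtained by blow-ups from $\mathbb{CP}^2$ or from a ruled surface. Lemma \ref{example} and Theorem \ref{classification} give examples in dimension four. Taking the product with a flat torus preserves criticality and does not change $\K$, so gives examples in all higher dimensions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{constcor}]
The first claim is Theorem \ref{prescription} with $T$ trivial and $f=\kappa_T$. Suppose $\K(\nabla)$ is not constant, and let $g$ be $\K(\nabla)$ minus its mean. Lemma \ref{osclemma}, applied to $\pm g$ with $T$ trivial, gives $\Pi_\pm\in\ker\hop^*$ with $\pm\lb\B(\Pi_\pm,\Pi_\pm),\K(\nabla)\ra>0$. By \eqref{quad},
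\[
\mathscr{E}(\nabla+t\Pi_\pm)=\mathscr{E}(\nabla)+t^2\lb\B(\Pi_\pm,\Pi_\pm),\K(\nabla)\ra+O(t^4).
\]
So the Hessian of $\mathscr{E}$ at $\nabla$ is indefinite.
\end{proof}

\end{document}
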